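\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\newcommand{\eps}{\epsilon}
\newcommand{\ppad}{\mathsf{PPAD}}
\newcommand{\otbsg}{\mathsf{O}\text{-}\mathsf{TBSG}}
\newcommand{\loc}{\mathsf{LocReward}}
\newcommand{\pure}{\mathsf{PureCircuit}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Complexity of Turn-Based Stochastic Games\\ with Localized Rewards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
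\maketitle

\begin{abstract}
We study stationary Nash equilibria (NE) of discounted turn-based stochastic games in which every player controls one state and is rewarded only at that state. Jin, Muthukumar and Sidford proved $\ppad$-hardness when players may also be rewarded at other states. They gave an efficient algorithm for localized rewards of one sign, and left the case of mixed signs open. First, we prove that this case is $\ppad$-complete at constant accuracy, for every fixed discount factor $\gamma\in(0,1)$. This holds even if all transitions are deterministic, each player has at most two actions, and each player's reward is $+1$ or $-1$ regardless of her action. Second, when transitions may be random, we determine the accuracy at which the problem becomes hard: it is $\Theta(\gamma^2/(1-\gamma))$ over the whole range of $\gamma$. The results at constant accuracy use the recent PCP theorem for $\ppad$. Hardness at inverse-polynomial accuracy does not.
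\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

In a stochastic game~\cite{Sha53}, several players steer a Markov chain and each collects a discounted stream of rewards. A stationary Nash equilibrium (NE) always exists~\cite{Fin64}, but it can be hard to find even if the players move one at a time. Jin, Muthukumar and Sidford~\cite{JMS22} showed this for turn-based games in which each player controls a single state, a class they call $\otbsg$. They proved that computing an $\eps$-NE is $\ppad$-hard for a constant $\eps>0$ and every discount factor $\gamma\in[1/2,1)$.

In their hard games a player is rewarded at up to four states. Her reward there may depend on the action of another player, and some transitions are random. The same paper considers the subclass $\loc$, in which a player is rewarded only at her own state. If all rewards have the same sign, an $\eps$-NE can be found in time polynomial in the size of the game, $1/\eps$ and $1/(1-\gamma)$. For rewards of both signs, the complexity of mixed NE is left open~\cite[Section~3.4]{JMS22}.

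This paper asks \emph{how little reward structure is needed to make stationary equilibria hard}. We consider three restrictions and refinements.
\begin{itemize}
\item \emph{\textbf{Localized rewards}: does hardness survive if each player cares only about her own state?}
\item \emph{\textbf{No chance moves}: does it survive if, moreover, the game is just a signed directed graph?}
\item \emph{\textbf{Accuracy}: for which $\eps$, as a function of $\gamma$, does hardness set in?}
\end{itemize}

\paragraph{Localized rewards without chance moves:}
Take a directed graph with out-degrees one or two, and mark each vertex $+$ or $-$. Every vertex is a player, who chooses a distribution over her outgoing edges. A positive player wants the random walk started at her vertex to come back often and soon. A negative player wants the opposite. We prove that computing an $\eps$-NE of this game is $\ppad$-complete, for every fixed $\gamma\in(0,1)$ and a constant $\eps>0$ (Theorem~\ref{thm:main}). These games form a subclass of $\loc$, so the theorem both strengthens the hardness theorem of~\cite{JMS22} and answers their question. The reward structure cannot be reduced further: with one sign the problem is easy, and with one action per player it is trivial.

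\paragraph{Accuracy:}
When transitions may be random, we locate the hardness threshold of $\loc$ up to an absolute constant factor, for all discount factors at once. The problem is $\ppad$-complete at accuracy $c_0\gamma^2/(1-\gamma)$ and solvable in polynomial time at accuracy $2\gamma^2/(1-\gamma)$ (Theorem~\ref{thm:threshold}). Table~\ref{tab:summary} compares these results with the earlier ones.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
Setting ($\otbsg$, mixed NE) & Result of \cite{JMS22} & This paper\\
\hline\hline
General rewards & $\ppad$-complete, $\gamma\ge 1/2$ & $\ppad$-complete, every $\gamma$\\
\hline
$\loc$, one sign & polynomial in $1/\eps$ & ---\\
\hline
$\loc$, both signs & open & threshold $\eps=\Theta(\gamma^2/(1-\gamma))$\\
\hline
$\loc$, rewards $\pm1$, deterministic & open & $\ppad$-complete, every $\gamma$\\
\hline
\end{tabular}
\caption{Complexity of stationary $\eps$-NE. All hardness entries hold for a constant $\eps$.}
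\label{tab:summary}
\end{table}

\paragraph{Paper Organization:}
Section~\ref{sec:prelim} has the definitions and the results we quote. Section~\ref{sec:overview} states our theorems and outlines the proofs, and Section~\ref{sec:related} discusses earlier work. Sections~\ref{sec:found}--\ref{sec:threshold} contain the proofs, except for an auxiliary statement on min-max optimization that is proved in Appendix~\ref{app:minmax}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Games with localized rewards.}
An $\otbsg$ has $n$ players and $n$ states, and player $i$ controls state $s_i$. An action at $s_i$ determines the distribution of the next state and a reward in $[-1,1]$ for each player. A stationary strategy $\pi=(\pi_i)_{i\in[n]}$ gives each player a distribution over her actions, and induces a transition matrix $P^\pi$. As in~\cite{JMS22}, the utility $\upsilon_i(\pi)$ is the expected discounted sum of player $i$'s rewards when play starts at $s_i$. The strategy $\pi$ is an \emph{$\eps$-NE} if $\upsilon_i(\pi_i',\pi_{-i})\le\upsilon_i(\pi)+\eps$ for all $i$ and $\pi_i'$.

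The game is in $\loc$ if every player $i$ receives reward $0$ at all states other than $s_i$. We call a $\loc$ game a \emph{sign game} if player $i$ receives the same reward $\sigma_i\in\{+1,-1\}$ for all her actions. In a sign game,
\begin{equation}\label{eq:green}
\upsilon_i(\pi)=\sigma_i\,\big[(I-\gamma P^\pi)^{-1}\big]_{ii}.
\end{equation}
The discount factor $\gamma$ is always a fixed rational number. Computing an $\eps$-NE for inverse-polynomial $\eps$ is in $\ppad$~\cite[Section~6 and Appendix~B]{JMS22}, so only hardness needs proof.

\paragraph{Min-max problems.}
A \emph{min-max instance} is a polynomial $f$ on $[0,1]^n$ with rational coefficients, together with a sign $\sigma_i\in\{\pm1\}$ for each variable. A point $w$ is \emph{$\xi$-stationary} if
\[
\sigma_i\,\partial_if(w)\,(a-w_i)\le\xi\qquad\text{for all }i\in[n],\ a\in[0,1].
\]
The instance is \emph{$d$-sparse} if $f$ has degree at most $d$, its coefficients lie in $[-d,d]$, and each variable occurs in at most $d$ monomials.

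\begin{theorem}[{\cite[Section~5]{BCCH26}}]\label{thm:bcch}
It is $\ppad$-hard to find a $\xi$-stationary point of a $3$-sparse multilinear quadratic min-max instance, where $1/\xi$ is polynomial in the input size.
\end{theorem}

\paragraph{Circuit problems.}
These are needed only in Appendix~\ref{app:minmax}. A $\pure$ instance consists of nodes and gates, and each node is the output of exactly one gate. A solution gives each node a value in $\{0,1,\bot\}$ so that the following hold.
\begin{itemize}
\item A NOR gate outputs $1$ if all its inputs are $0$, and outputs $0$ if some input is $1$. It has one or two inputs; with one input it is a NOT gate.
\item A PURIFY gate has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.
\end{itemize}

\begin{theorem}[{\cite[Corollary~2.3]{DFHM24}}]\label{thm:pure}
$\pure$ is $\ppad$-hard, even if every node is the input of exactly one gate.
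\end{theorem}

In a \emph{generalized circuit}~\cite{Rub18,BPR16} the nodes take values in $[0,1]$. Each gate has at most two inputs and one output, and distinct gates have distinct outputs. The gates are constants, copying, scaling, truncated sums and differences, comparisons and Boolean operations, each imposed with a tolerance $\eps_0$. We use one property of them. Each gate has an explicit $O(1/\eps_0)$-Lipschitz function $\varphi:[0,1]^2\to[0,1]$ such that the gate is $\eps_0$-satisfied whenever its output is within $\eps_0$ of $\varphi(\text{inputs})$. For an arithmetic gate, $\varphi$ is the gate's own function. For the other gates it interpolates linearly between the regions where the output is prescribed.

\begin{theorem}[PCP theorem for $\ppad$, \cite{Ope26}]\label{thm:pcp}
There are constants $\eps_0,\delta_0\in(0,1/4]$ for which the following is $\ppad$-hard: given a generalized circuit, find an assignment that $\eps_0$-satisfies all but a $\delta_0$ fraction of its gates.
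\end{theorem}

\section{Overview of results and techniques}\label{sec:overview}

\subsection{Complexity of NE in deterministic sign games}

\begin{theorem}[Hardness of deterministic sign games]\label{thm:main}
There is an absolute constant $C$ such that the following holds for every rational $\gamma\in(0,1)$. Consider $\gamma$-discounted sign games with deterministic transitions and at most two actions per player. Computing an $\eps$-NE of such a game is $\ppad$-complete
\begin{itemize}
\item[(a)] for the constant $\eps=(\gamma/2)^C$, and
\item[(b)] for $\eps=1/n$, by a proof that does not use Theorem~\ref{thm:pcp}.
\end{itemize}
\end{theorem}

In particular, the single constant $4^{-C}$ works for all $\gamma\in[1/2,1)$.

The circuit gadgets of~\cite{JMS22} are not available in sign games. By Cramer's rule, \eqref{eq:green} equals $\sigma_iE_i(\pi_{-i})/\det(I-\gamma P^\pi)$, where $E_i>0$ is a principal minor~\cite[Section~8.1]{JMS22}. So all positive players want to decrease one determinant, and all negative players want to increase it. Influence between players is therefore reciprocal, whereas a gate needs an input that affects the output and is not affected by it. We reduce from min-max optimization instead.

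The main work is to simulate a min-max instance with no chance moves, no action-dependent rewards, and two actions. All randomness must then come from players who are indifferent. The construction has three parts.

First, we join players of opposite signs by two-way \emph{links}, and give most players a loop as an outside option. A link acts like a game of matching pennies and fixes the probability of crossing it. Fixed probabilities replace chance moves.

Second, each variable is represented by a player with two symmetric branches. The links leave her split between the branches undetermined. The split is decided by longer cycles, which pass through two such players and encode the quadratic objective. We choose lengths so that these cycles are negligible compared with the links, and dominate all other closed walks.

Third, a player with many options must be replaced by a list of two-action players. A state that is never reached can then play arbitrarily, and this could create spurious equilibria. We let the strength of the links decrease along the lists of negative players, and show that this forces every state of every list to be reached.

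\subsection{The accuracy threshold for $\loc$}

\begin{theorem}[Accuracy threshold]\label{thm:threshold}
There is an absolute constant $c_0>0$ such that the following hold for every rational $\gamma\in(0,1)$.
\begin{itemize}
\item[(a)] Computing a $\frac{c_0\gamma^2}{1-\gamma}$-NE is $\ppad$-complete in $\gamma$-discounted sign games with at most two actions per player.
\item[(b)] A pure $\frac{2\gamma^2}{1-\gamma}$-NE of any $\gamma$-discounted $\loc$ game can be computed in polynomial time.
\end{itemize}
\end{theorem}

The factor $\gamma^2$ appears because another player can affect a return only if it takes at least two steps. Part (a) uses Theorem~\ref{thm:pcp}, and its games have random transitions. For deterministic games we do not determine the optimal dependence of $\eps$ on $\gamma$. We make no attempt to optimize $C$ or $c_0$.

\section{Related work}\label{sec:related}

\paragraph{General-sum stochastic games:}
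The closest work is~\cite{JMS22}. It introduced $\loc$, found the determinant potential, and proved that finding a \emph{pure} NE is $\mathsf{NP}$-hard with mixed signs. We borrow its device of damping interactions by long paths. Daskalakis, Golowich and Zhang~\cite{DGZ23} independently proved $\ppad$-hardness for turn-based games with two players, and Hansen and Nie~\cite{HN25} obtained an explicit constant for that case. Farina, Kontogiannis, Panageas and Pollatos~\cite{FKPP26} proved hardness of stationary coarse correlated equilibria in single-controller games. In all these reductions a player's reward depends on the actions of other players, so they do not apply to $\loc$. Membership in $\ppad$ is also the subject of~\cite{DLM+23}.

\paragraph{Games on random walks:}
In network reputation games~\cite{HS08} and buck-passing games~\cite{CQS22}, vertices choose outgoing edges in order to attract or to avoid a random walk. There all players want the same thing. Sign games mix the two kinds of players.

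\paragraph{Min-max optimization:}
Bernasconi and Castiglioni~\cite{BC26} proved $\ppad$-hardness of min-max optimization over a product domain, at inverse-polynomial accuracy. This was extended to multilinear quadratics by Bernasconi, Castiglioni, Celli and Hollender~\cite{BCCH26} and by Anagnostides, Panageas, Sandholm and Yan~\cite{APSY26}. Theorem~\ref{thm:main}(b) starts from the former extension.

For constant accuracy we need a variant of these results, which Appendix~\ref{app:minmax} derives from Theorem~\ref{thm:pcp}. That theorem was conjectured in~\cite{BPR16} and proved in the recent preprint~\cite{Ope26}. The main ideas of the appendix are borrowed. Combining two hard instances through a grid of regularizers is due to~\cite{BC26}. Lowering the degree by polarization and piecewise linear approximation follows~\cite{APSY26}. Replacing a variable by copies on an expander goes back to~\cite{PY91}.

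\section{Foundational properties of sign games}\label{sec:found}

\subsection{Return values}

The \emph{return value} $\rho_i(\pi)$ of state $s_i$ is the expectation of $\gamma^t$, where $t\ge1$ is the first time at which the walk started at $s_i$ is back at $s_i$. We set $\gamma^\infty=0$.

\begin{lemma}\label{lem:return}
In an $\eps$-NE of a sign game, no player $i$ can increase $\sigma_i\rho_i$ by more than $\eps$.
\end{lemma}
\begin{proof}
By the Markov property, $\upsilon_i=\sigma_i/(1-\rho_i)$. The map $\rho\mapsto1/(1-\rho)$ has derivative at least $1$ on $[0,1)$.
\end{proof}

\subsection{Product games}

A cycle through two players contributes a product of two transition probabilities. We put the min-max problem in the same form.

\begin{definition}
A \emph{product game} of degree $d$ consists of a simple graph of maximum degree at most $d$, a sign $\sigma_i$ for each vertex, and numbers $T_{ij}(0),T_{ij}(1)\in[0,1]$ for each ordered pair of adjacent vertices. For a profile $t$ of distributions $t_i$ on $\{0,1\}$, let
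\[
Q_i(a)=\sum_{j\sim i}\ \sum_{b\in\{0,1\}}T_{ij}(a)\,t_j(b)\,T_{ji}(b).
\]
The profile is a \emph{$\xi$-equilibrium} if $\sigma_i\,t_i(a)\,\big(Q_i(1-a)-Q_i(a)\big)\le\xi$ for all $i$ and $a$.
\end{definition}

\begin{proposition}\label{prop:product}
Finding a $\xi$-equilibrium of a product game of degree $d$ is $\ppad$-hard
\begin{itemize}
\item[(a)] for some absolute constants $d$ and $\xi\in(0,1]$, and
\item[(b)] for $d=4$ and inverse-polynomial $\xi$, without using Theorem~\ref{thm:pcp}.
\end{itemize}
\end{proposition}

\begin{proof}
Let $f$ be a $d$-sparse multilinear quadratic. We build a product game of degree $d+1$ whose $\xi/d^2$-equilibria give $\xi$-stationary points of $f$. Part (a) then follows from Proposition~\ref{prop:minmax} in the appendix, and part (b) from Theorem~\ref{thm:bcch}.

Consider a monomial $cw_iw_j$ of $f/d^2$. If $c>0$, it is the product $(cw_i)\cdot w_j$. If $c<0$, write it as $\big(|c|(1-w_i)\big)\cdot w_j-|c|w_j$. After this rewriting, the remaining linear terms $b_iw_i$ have $|b_i|\le1$. Up to an additive constant, each is $(b_iw_i)\cdot1$ or $\big(|b_i|(1-w_i)\big)\cdot1$. We assign the factor $1$ to a new vertex that is adjacent only to $i$ and has any sign.

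Thus $f/d^2$ is a constant plus a sum over edges $\{i,j\}$ of products $T_{ij}(w_i)T_{ji}(w_j)$, where each $T_{ij}:[0,1]\to[0,1]$ is affine. For $w_i=t_i(1)$ we get $\partial_if(w)=d^2\big(Q_i(1)-Q_i(0)\big)$. The two equilibrium conditions of $i$ are then the stationarity conditions for $a=1$ and $a=0$, and these imply the conditions for all $a\in[0,1]$.
\end{proof}

\section{Computing mixed NE is $\ppad$-hard for deterministic sign games}\label{sec:det}

Fix $\gamma$, and let $\lambda$ be the largest power of $\gamma$ that is at most $1/2$. Then $\lambda>\gamma/2$. For a degree $d\ge1$ and an accuracy $\xi\in(0,1]$, define
\[
H=\lceil 3d/\xi\rceil,\qquad
D=2d\cdot\min\big\{H,\ \lceil(1+\log_2H)/\lambda\rceil\big\}+3,\qquad
B=dH^2\lambda^{-4D}.
\]

\begin{proposition}[Deterministic simulation]\label{prop:sim}
There is an absolute constant $C_1$ with the following property. Given a product game of degree $d$, one can construct a $\gamma$-discounted sign game with deterministic transitions and at most two actions per player, such that every $B^{-C_1}$-NE of it yields a $\xi$-equilibrium of the product game. The construction and the decoding take time polynomial in their input and in $B$.
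\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (a), apply Proposition~\ref{prop:sim} to the instances of Proposition~\ref{prop:product}(a). Here $d$, $H$ and $D\le2dH+3$ are bounded by absolute constants. Hence $B\le\lambda^{-O(1)}\le(2/\gamma)^{O(1)}$.

For (b), use Proposition~\ref{prop:product}(b). As $\gamma$ is fixed, $D=O(\log H)$, so $B$ is polynomial in $1/\xi$. Add isolated one-action states until $n\ge B^{C_1}$.
\end{proof}

The rest of this section proves Proposition~\ref{prop:sim}. It suffices to build a game with discount factor $\lambda$. Indeed, if $\lambda=\gamma^k$, we can replace every transition by a path of $k$ steps through new one-action states. This preserves the utilities of the old players. One-action states have no deviations, and we always give them arbitrary signs.

\subsection{Simulating many actions by lists}

A \emph{list graph} is a directed graph in which each node $z$ has a sign $\sigma_z$ and an ordered list $e_1,\dots,e_k$ of outgoing arcs, with $2\le k\le D$. Each arc has a weight $w(e)=\lambda^{\len(e)}$ for an integer $\len(e)\ge D$.

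We turn a list graph into a deterministic sign game. Node $z$ becomes states $z_1,\dots,z_k$, all of sign $\sigma_z$. At $z_j$ with $j<k$, the player either \emph{takes} $e_j$ or \emph{passes} to $z_{j+1}$. The player at $z_k$ can only take $e_k$. Taking $e_j$ starts a path of $\len(e_j)-j+1$ steps, through new one-action states, to the first state of the head of $e_j$. Counted from $z_1$, the arc $e_j$ thus lasts exactly $\len(e_j)$ steps.

Fix a strategy. Let $p(e_j)$ be the probability that the walk at $z_1$ leaves the list through $e_j$. Let $P_j=\sum_{l\ge j}p(e_l)$ be the probability that it reaches $z_j$. For an arc $e$ leaving $z$, define
\begin{equation}\label{eq:rho}
\rho(e)=\sum_{(e,\,g_1,\dots,g_r)}w(e)\prod_{l=1}^r w(g_l)\,p(g_l),
\end{equation}
where the sum is over closed walks that begin with $e$ and meet $z$ only at their two ends. This is the expected discount at the next visit to $z_1$, given that $e$ is taken. It does not depend on the policies at $z_1,\dots,z_k$.

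\begin{lemma}[List conditions]\label{lem:list}
In an $\eps$-NE, the following hold at every node $z$ and for every $j<k$:
\begin{align}
\sigma_z\sum_{l>j}p(e_l)\big(\rho(e_j)-\rho(e_l)\big)&\le\eps,\label{eq:take}\\
\sigma_z\,p(e_j)\big(\hat\rho_j-\rho(e_j)\big)&\le\eps,\label{eq:pass}
\end{align}
where $\hat\rho_j$ is a convex combination of $\rho(e_{j+1}),\dots,\rho(e_k)$. Moreover, if $P_{k-1}>0$, then any two arcs $e,e'$ of $z$ satisfy
\begin{equation}\label{eq:global}
\sigma_z\,p(e)\big(\rho(e')-\rho(e)\big)\le D\eps/P_{k-1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $X=\sum_{l\ge j}p(e_l)\rho(e_l)$ and $Y=\sum_{l<j}p(e_l)\rho(e_l)\in[0,1)$. A walk returning to $z_j$ first goes to $z_1$. It then makes any number of excursions through $e_1,\dots,e_{j-1}$, and finally passes down to $z_j$. So the return value of $z_j$ is $X/(1-Y)$. The player at $z_j$ does not affect $Y$. By Lemma~\ref{lem:return}, she cannot increase $\sigma_zX$ by more than $\eps$.

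Always taking $e_j$ changes $\sigma_zX$ by the left side of~\eqref{eq:take}. Always passing changes it by the left side of~\eqref{eq:pass}, where $\hat\rho_j$ is the mean of $\rho$ over the arc chosen by a walk placed at $z_{j+1}$.

For the last statement, let $U_j$ be the mean of $\sigma_z\rho$ over the arc chosen by a walk placed at $z_j$. The two deviations give $\max\{\sigma_z\rho(e_j),U_{j+1}\}\le U_j+\eps/P_j$ for $j<k$. Also $U_k=\sigma_z\rho(e_k)$, and $P_j\ge P_{k-1}$ for $j<k$. So $M:=\max_j\sigma_z\rho(e_j)\le U_1+D\eps/P_{k-1}$. Now $M-U_1=\sum_ep(e)\big(M-\sigma_z\rho(e)\big)$ is a sum of nonnegative terms, and~\eqref{eq:global} follows.
\end{proof}

\subsection{The gadgets}

\paragraph{Rounding the coefficients:}
Starting from $H\,T_{ij}(a)$, repeatedly subtract the largest number of the form $\lambda^{-k}$, $k\ge0$, that fits. Stop when less than $1$ remains. Call the subtracted numbers the \emph{terms} of $T_{ij}(a)$, and let $T'_{ij}(a)$ be their sum. Each term lies in $[1,H]$. At most $1+\log_2H$ different powers occur, each fewer than $1/\lambda$ times. So there are at most $\min\{H,(1+\log_2H)/\lambda\}$ terms.

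Define $Q_i'$ from $T'$ in the way that $Q_i$ is defined from $T$. Then $0\le H^2Q_i(a)-Q_i'(a)\le2dH$. Since $(1+2dH)/H^2\le\xi$, it suffices to find a profile with
\begin{equation}\label{eq:goal}
\sigma_i\,t_i(a)\big(Q_i'(1-a)-Q_i'(a)\big)\le1\qquad\text{for all }i,a.
\end{equation}

\paragraph{Nodes and links:}
For each vertex $i$ of the product game we create three \emph{core} nodes: $u_i$ of sign $\sigma_i$, and $v_i^0,v_i^1$ of sign $-\sigma_i$. We also create three negative \emph{hubs} $\inn_i,\out_i^0,\out_i^1$. Further nodes, called \emph{relays}, are positive. Hubs and relays are the \emph{anchors}, and each anchor has a loop.

A \emph{link} from $z$ to $z'$ consists of a \emph{forward} arc $z\to z'$ and a \emph{backward} arc $z'\to z$. We write $\bar e$ for the other arc of the link that contains $e$. To \emph{connect} $z$ to $z'$ means the following. If their signs differ, add a link from $z$ to $z'$. If both are negative, add a new relay, a link from $z$ to the relay, and a link from the relay to $z'$. For all $i$ and $a\in\{0,1\}$:
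\begin{itemize}
\item add a link from $u_i$ to $v_i^a$;
\item connect $\inn_i$ to $u_i$, and connect $v_i^a$ to $\out_i^a$;
\item for every neighbor $j$ of $i$ and every term $\tau$ of $T_{ij}(a)$, connect $\out_i^a$ to $\inn_j$. The link from the new relay to $\inn_j$ has \emph{gain} $\tau$.
\end{itemize}
All other links have gain $1$. Links from $u_i$ to $v_i^a$ are \emph{inner}, and the others are \emph{outer}. Every link joins nodes of opposite signs, and no two links join the same pair. Each core node has exactly one outer link, which leads to an anchor. Writing $\circ$ for a relay, the forward routes are
\begin{equation}\label{eq:routes}
\begin{aligned}
\sigma_i=+1:&\qquad \inn_i\to u_i\to v_i^a\to\circ\to\out_i^a\to\circ\to\inn_j,\\
\sigma_i=-1:&\qquad \inn_i\to\circ\to u_i\to v_i^a\to\out_i^a\to\circ\to\inn_j.
\end{aligned}
\end{equation}
Both have six arcs.

\paragraph{Lists:}
Every node lists its outer arcs first, followed by its loop or its inner arcs. A hub begins with the arc on the route to its own core node. A relay orders its two outer arcs so that the second leads to a hub. Every list has between $2$ and $D$ arcs.

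\paragraph{Capacities and weights:}
An inner link has \emph{capacity} $c=1$. For an outer link, let $j$ be the position of its arc in the list of its negative endpoint. Its capacity is
\[
c=\lambda^{-4(D+1-j)}\ge16.
\]
So capacities fall by a factor of at least $16$ at each step of a negative node's list. Put $\kappa=\lambda^{4D}\ge1/B$. All capacities are at most $1/\kappa$, and the outer link of every core node has capacity exactly $1/\kappa$.

Let $\omega$ be the largest power of $\lambda$ that is at most $B^{-C_0}$, for an absolute constant $C_0\ge2$ chosen below. For a link of capacity $c$ and gain $\tau$, and for a loop, set
\[
w(\text{forward arc})=c\tau\omega,\qquad w(\text{backward arc})=\omega^{10}/\tau,\qquad w(\text{loop})=\omega^{11}.
\]
Since $c\tau\le B$, all weights are powers of $\lambda$ that are at most $B\omega\le\lambda^D$. So this is a list graph. Each arc lasts $O(\log B)$ steps, so the game has polynomial size.

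\subsection{Equilibria of the gadgets}

Fix an $\eps$-NE with $\eps=\omega^{13}$. Note that $\eps\ge B^{-C_1}$ for $C_1=13(C_0+1)$. Put $R(e)=\rho(e)/\omega^{11}$. Lemma~\ref{lem:list} then holds with $R$ in place of $\rho$ and $\omega^2$ in place of $\eps$.

We write $O_B(x)$ for a quantity of absolute value at most $B^{O(1)}x$, where the exponent is an absolute constant independent of $C_0$. We choose $C_0$ so large that each of the finitely many $O_B(\omega)$ bounds below is less than $B^{-4}$.

\begin{lemma}[Expansion of return values]\label{lem:expand}
A loop has $R=1$. An arc $e$ of a link of capacity $c$ has
\[
R(e)=c\,p(\bar e)+\omega S(e)+O_B(\omega^2),
\]
where all three terms are nonnegative and $S(e)=O_B(1)$. If $e$ is backward, $S(e)=0$. If $e$ is forward, $\omega^{12}S(e)$ is the contribution to~\eqref{eq:rho} of the cycles $\inn_i\to\dots\to\inn_j\to\dots\to\inn_i$ through $e$ that consist of two routes from~\eqref{eq:routes}.
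\end{lemma}

\begin{proof}
The statement about loops is immediate. Give forward arcs \emph{order} $1$, backward arcs order $10$, and loops order $11$. A walk of total order $r$ has weight at most $(B\omega)^r$. The products $\prod_lp(g_l)$ in~\eqref{eq:rho} are probabilities of disjoint events. So the walks of order at least $13$ contribute at most $(B\omega)^{13}$ together, and those of order $12$ contribute at most $(B\omega)^{12}$.

Now take a closed walk of order at most $12$ that begins with $e$. It has at least two arcs of links, so it contains no loop. Signs alternate along it, so its number of arcs is even. If it has a backward arc, it has at most two other arcs, hence exactly one. It is then $(e,\bar e)$, which contributes $c\,\omega^{11}p(\bar e)$. Otherwise all its arcs are forward, and it is a concatenation of routes from~\eqref{eq:routes}. Each route has $j\neq i$, so there are exactly two routes.
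\end{proof}

The next three claims show that all states of all lists are reached. For an outer link, let $e^+$ be the arc leaving its positive endpoint and $e^-$ the arc leaving its negative endpoint.

\begin{claim}\label{cl:one}
If $p(e^+)\ge1/4$ for an outer link, then $R(e^+)=O_B(\omega)$.
\end{claim}
\begin{proof}
Let $c$ be the capacity, so that $R(e^-)\ge c/4$. Every arc after $e^-$ in its list is a loop or has capacity at most $c/16$. So each of these arcs has $R\le c/16+O_B(\omega)\le R(e^-)-1$. By~\eqref{eq:pass} at the negative endpoint, $p(e^-)\le\omega^2$. Now apply Lemma~\ref{lem:expand} to $e^+$.
\end{proof}

\begin{claim}\label{cl:two}
Every negative node puts total probability at most $2/15$ on its outer arcs.
\end{claim}
\begin{proof}
We show that $R(e^+)\le2$ for every outer link. This gives $p(e^-)\le2/c$, and the sum over a list is at most $2\sum_{l\ge1}16^{-l}=2/15$. Suppose that $R(e^+)>2$, and let $z$ be the positive endpoint.

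If $z$ is a core node, then $e^+$ is first in its list. The later arcs are inner and have $R\le3/2$. By~\eqref{eq:take}, $p(e^+)\ge1-2\omega^2$, which contradicts Claim~\ref{cl:one}.

Otherwise $z$ is a relay, with list $(e_1,e_2,\text{loop})$. If $p(e_2)\ge1/4$, then $R(e_2)=O_B(\omega)$ by Claim~\ref{cl:one}, and~\eqref{eq:pass} fails for $j=2$. If $p(e_1)\ge1/4$, then $R(e_1)=O_B(\omega)$, so $e^+=e_2$. Both later arcs then have $R\ge1$, and~\eqref{eq:pass} fails for $j=1$. Hence the loop has probability at least $1/2$. Applying~\eqref{eq:global} with $e$ the loop gives $R(e^+)\le1+O_B(\omega^2)$, a contradiction.
\end{proof}

\begin{claim}\label{cl:three}
Every anchor puts probability at least $1/2$ on its loop. Every $u_i$ puts total probability at least $1/2$ on its two inner arcs.
\end{claim}
\begin{proof}
For negative nodes this follows from Claim~\ref{cl:two}.

Consider a relay with list $(e_1,e_2,\text{loop})$. The arc $e_2$ leads to a hub, and~\eqref{eq:global} at that hub gives $R(\bar e_2)\ge1-O_B(\omega^2)$. By Lemma~\ref{lem:expand}, $p(e_2)\ge\kappa/2$. So the relay has $P_2\ge\kappa/2$, and the right side of~\eqref{eq:global} is $O_B(\omega^2)$ there. An outer arc of probability at least $1/4$ would have $R=O_B(\omega)$ by Claim~\ref{cl:one}. This contradicts~\eqref{eq:global} with $e'$ the loop.

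Finally, let $u_i$ be positive. Both $v_i^a$ are negative, so both inner arcs of $u_i$ have $R\ge13/15$ by Claim~\ref{cl:two} and Lemma~\ref{lem:expand}. By Claim~\ref{cl:one} and~\eqref{eq:pass}, the outer arc of $u_i$ has probability less than $1/4$.
\end{proof}

The nodes $v_i^a$ have lists of length two, so $P_{k-1}=1$ there. By Claim~\ref{cl:three}, $P_{k-1}\ge1/2$ at all other nodes. Call an arc \emph{used} if its probability is at least $B^{-3}$. Then all loops are used, and~\eqref{eq:global} gives the following at every node $z$:
\begin{equation}\label{eq:br}
e\text{ is used}\quad\Longrightarrow\quad\sigma_z\big(R(e')-R(e)\big)\le O_B(\omega^2)\quad\text{for every arc }e'\text{ of }z.
\end{equation}
In particular, two used arcs of one node have the same $R$ up to $O_B(\omega^2)$, and a used arc of an anchor has $R=1+O_B(\omega^2)$. We now compute the probabilities on the outer links.

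\begin{claim}\label{cl:four}
If a link of capacity $c$ joins two anchors, then both of its arcs have $c\,p(e)=1+O_B(\omega)$.
\end{claim}
\begin{proof}
At the negative endpoint,~\eqref{eq:br} for the loop gives $R(e^-)\ge1-O_B(\omega^2)$. So $p(e^+)\ge\kappa/2$, and $e^+$ is used. Hence $R(e^+)=1+O_B(\omega^2)$, which means $c\,p(e^-)=1+O_B(\omega)$. So $e^-$ is used as well, and the same argument gives $c\,p(e^+)=1+O_B(\omega)$.
\end{proof}

\begin{claim}\label{cl:five}
Let $z$ be a core node with outer arc $e$.
\begin{itemize}
\item[(i)] We have $\sigma_z\big(R(\bar e)-1\big)\ge-O_B(\omega^2)$.
\item[(ii)] Suppose $z$ has an inner arc $g$ with $R(g)\ge1/B$, and that $z$ is positive or $g$ is used. Then $R(\bar e)=1+O_B(\omega^2)$.
\end{itemize}
\end{claim}
\begin{proof}
The arc $\bar e$ leaves an anchor of sign $-\sigma_z$, so (i) is~\eqref{eq:br} for the loop of that anchor.

For (ii), if $z$ is positive, then (i) gives $p(e)\ge\kappa/2$, so $e$ is used. If $z$ is negative, then $g$ is used. In both cases~\eqref{eq:br} gives $R(e)\ge R(g)-O_B(\omega^2)$. By Lemma~\ref{lem:expand}, $p(\bar e)\ge\kappa/(2B)\ge B^{-3}$. So $\bar e$ is a used arc of an anchor.
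\end{proof}

Write $q_{i,a}=p(u_i\to v_i^a)$ and $y_{i,a}=p(v_i^a\to u_i)$. Write $S_{i,a}=S(u_i\to v_i^a)$, so that
\begin{equation}\label{eq:branch}
R(u_i\to v_i^a)=y_{i,a}+\omega S_{i,a}+O_B(\omega^2).
\end{equation}

\begin{claim}\label{cl:six}
The following hold for all $i$ and $a$.
\begin{itemize}
\item[(i)] $\sigma_i\big(y_{i,a}-(1-\kappa)\big)\ge-O_B(\omega^2)$.
\item[(ii)] If $q_{i,a}\ge1/B$, then $y_{i,a}=1-\kappa+O_B(\omega^2)$.
\item[(iii)] In any case, $y_{i,a}=1-\kappa+O_B(\omega)$.
\item[(iv)] $q_{i,0}+q_{i,1}=1-\kappa+O_B(\omega)$, and the forward arc into $u_i$ has probability $\kappa(1-\kappa)+O_B(\omega)$.
\end{itemize}
\end{claim}
\begin{proof}
The outer arc $e$ of $v_i^a$ is forward and has probability $1-y_{i,a}$. Since $\bar e$ is backward, $S(\bar e)=0$, and
\[
R(\bar e)=(1-y_{i,a})/\kappa+O_B(\omega^2).
\]
The node $v_i^a$ has sign $-\sigma_i$, so Claim~\ref{cl:five}(i) gives (i). Its inner arc has $R\ge q_{i,a}$, and is used if $v_i^a$ is negative, by Claim~\ref{cl:two}. So Claim~\ref{cl:five}(ii) gives (ii).

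By Claim~\ref{cl:three}, some $b$ has $q_{i,b}\ge1/4$. Let $g$ be the arc $u_i\to v_i^b$. By (ii) and~\eqref{eq:branch}, $R(g)=1-\kappa+O_B(\omega)$. Applying~\eqref{eq:br} to $g$ gives $\sigma_i\big(y_{i,a}-(1-\kappa)\big)\le O_B(\omega)$. Together with (i), this proves (iii).

Now let $e$ be the outer arc of $u_i$, so that $\bar e$ is the forward arc into $u_i$. Claim~\ref{cl:five}(ii), applied with $g$, gives $p(e)=\kappa+O_B(\omega)$. This is the first half of (iv). It also shows that $e$ is used. Hence $R(e)=R(g)+O_B(\omega^2)$, that is, $p(\bar e)/\kappa=1-\kappa+O_B(\omega)$.
\end{proof}

\subsection{Combining the gadgets}

\begin{proof}[Proof of Proposition~\ref{prop:sim}]
Decode the profile $t_i(a)=q_{i,a}/(q_{i,0}+q_{i,1})$. For a forward arc $e$, let $\phi(e)=w(e)p(e)/\omega=c\tau\,p(e)$. By Claims~\ref{cl:four} and~\ref{cl:six}, up to an error $O_B(\omega)$,
\[
\phi(e)=\begin{cases}
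\tau&\text{if $e$ joins two anchors and has gain $\tau$},\\
1&\text{if $e$ leaves some $v_j^b$},\\
1-\kappa&\text{if $e$ enters some $u_j$},\\
(1-\kappa)\,t_j(b)&\text{if $e$ is the arc $u_j\to v_j^b$}.
\end{cases}
\]
A cycle counted in $S_{i,a}$ is specified by a neighbor $j$ of $i$, a term $\tau$ of $T_{ij}(a)$, a bit $b$, and a term $\tau'$ of $T_{ji}(b)$. Its contribution is the product of $\phi$ over its eleven arcs other than $u_i\to v_i^a$. This product is $(1-\kappa)^3\,\tau\,t_j(b)\,\tau'+O_B(\omega)$. There are at most $D^2$ such cycles, so
\begin{equation}\label{eq:signal}
S_{i,a}=(1-\kappa)^3\,Q_i'(a)+O_B(\omega).
\end{equation}

We verify~\eqref{eq:goal}. If $q_{i,a}<1/B$, then $t_i(a)\le2/B$. Since $0\le Q_i'\le dH^2\le B/2$, inequality~\eqref{eq:goal} holds.

If $q_{i,a}\ge1/B$, then $u_i\to v_i^a$ is used. By~\eqref{eq:br} and~\eqref{eq:branch},
\[
\sigma_i\,(y_{i,1-a}-y_{i,a})+\omega\,\sigma_i\,(S_{i,1-a}-S_{i,a})\le O_B(\omega^2).
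\]
The first term is at least $-O_B(\omega^2)$, by Claim~\ref{cl:six}(i) for $1-a$ and Claim~\ref{cl:six}(ii) for $a$. Dividing by $\omega$ and using~\eqref{eq:signal}, we get $\sigma_i\big(Q_i'(1-a)-Q_i'(a)\big)\le O_B(\omega)\le1$. So~\eqref{eq:goal} holds in this case too.
\end{proof}

\section{The accuracy threshold under $\loc$}\label{sec:threshold}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
\textbf{Hardness.} Take a product game with the constants $d,\xi$ of Proposition~\ref{prop:product}(a). Put $\theta=\xi/d^3$ and $\beta=\gamma/(1+\gamma)\le1/2$. We first define a sign game $\mathcal G_0$ with discount factor $\beta$. Its states are the vertices, with their signs, and an absorbing one-action state. Action $a\in\{0,1\}$ at $i$ moves to a neighbor $j$ with probability $\theta\,T_{ij}(a)$, and to the absorbing state otherwise.

Let $\rho_i(a)$ be the return value of $i$ when she plays $a$ and the others follow $t$. Returns in two steps contribute $\beta^2\theta^2Q_i(a)$. A later return requires that the first three moves avoid the absorbing state. Therefore
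\[
0\le\rho_i(a)-\beta^2\theta^2Q_i(a)\le(\beta\theta d)^3\le\beta^2\theta^2\xi/2 .
\]
The return value of $i$ under $t$ is $\sum_at_i(a)\rho_i(a)$. Switching to the pure action $1-a$ changes it by $t_i(a)\big(\rho_i(1-a)-\rho_i(a)\big)$. By Lemma~\ref{lem:return}, every $(\beta^2\theta^2\xi/2)$-NE of $\mathcal G_0$ is a $\xi$-equilibrium of the product game.

Now let $\mathcal G$ be the $\gamma$-discounted sign game in which every action stays at the current state with probability $\gamma$, and otherwise moves as in $\mathcal G_0$. The transition matrices $P$ of $\mathcal G$ and $P_0$ of $\mathcal G_0$ satisfy
\[
I-\gamma P=(1-\gamma^2)I-\gamma(1-\gamma)P_0=(1-\gamma^2)(I-\beta P_0).
\]
By~\eqref{eq:green}, utilities in $\mathcal G$ are those of $\mathcal G_0$ divided by $1-\gamma^2$. Finally,
\[
\frac{\beta^2\theta^2\xi}{2(1-\gamma^2)}=\frac{\theta^2\xi}{2(1+\gamma)^3}\cdot\frac{\gamma^2}{1-\gamma}\ \ge\ \frac{\theta^2\xi}{16}\cdot\frac{\gamma^2}{1-\gamma},
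\]
so $c_0=\theta^2\xi/16$ works.

\textbf{Algorithm.} For an action $a$ of player $i$, let $r_a$ be her reward and $p_a$ the probability of staying at $s_i$. The expected discounted reward she collects before the walk first leaves $s_i$ is
\[
\hat\upsilon_i(\pi_i)=\frac{\sum_a\pi_i(a)\,r_a}{\sum_a\pi_i(a)\,(1-\gamma p_a)}.
\]
This is a weighted average of the ratios $r_a/(1-\gamma p_a)$. Let each player choose an action with the largest ratio, which maximizes $\hat\upsilon_i$. All her other rewards come at time $2$ or later. So $|\upsilon_i-\hat\upsilon_i|\le\gamma^2/(1-\gamma)$ under every strategy, and no deviation gains more than $2\gamma^2/(1-\gamma)$.
\end{proof}

\appendix
\part*{Supplementary material}

\section{Sparse min-max problems at constant accuracy}\label{app:minmax}

This appendix proves the statement behind Proposition~\ref{prop:product}(a). It adapts the reduction of~\cite{BC26} to averaged norms, so that Theorem~\ref{thm:pcp} can be applied.

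\begin{proposition}\label{prop:minmax}
There are constants $d$ and $\xi>0$ such that it is $\ppad$-hard to find a $\xi$-stationary point of a $d$-sparse multilinear quadratic min-max instance.
\end{proposition}

Lemma~\ref{lem:poly} below proves this for polynomials of constant degree, and Lemma~\ref{lem:quad} lowers the degree. Throughout, $\ip{x}{y}=\frac1m\sum_jx_jy_j$ and $\|x\|=\ip{x}{x}^{1/2}$ for $x,y\in\mathbb R^m$. So vectors in $[-1,1]^m$ have norm at most $1$.

\subsection{A robust fixed-point problem}

\begin{lemma}\label{lem:fix}
There are constants $d_0$ and $\eta\in(0,1)$ for which the following is $\ppad$-hard. The input is a polynomial map $h:[0,1]^m\to[0,1]^m$, where $m$ is a perfect square. Each $h_j$ depends on at most two variables, and has degree and coefficients bounded by $d_0$. Each variable occurs in at most $d_0$ of the $h_j$. The task is to find $x$ with $\|h(x)-x\|\le\eta$.
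\end{lemma}

\begin{proof}
Take a generalized circuit from Theorem~\ref{thm:pcp}, with $g$ gates and at most $3g$ nodes. Add unused nodes to make the number of nodes a square $m\le12g$. Call a node \emph{busy} if it is read more than $4/\delta_0$ times. There are at most $\delta_0g/2$ busy nodes.

If $j$ is the output of a gate, approximate the gate's function $\varphi$ within $\eps_0/2$ by a Bernstein polynomial. This polynomial has constant degree, bounded coefficients, and values in $[0,1]$. Substitute $0$ for busy inputs, and call the result $h_j$. For all other nodes put $h_j=0$.

Suppose $\|h(x)-x\|\le\eta:=\eps_0\delta_0/10$. At most $4\eta^2m/\eps_0^2\le\delta_0g/2$ coordinates have $|h_j(x)-x_j|>\eps_0/2$. Reset the busy nodes of $x$ to $0$. Every gate whose output is neither busy nor one of these coordinates is then $\eps_0$-satisfied.
\end{proof}

Fix such a map $h$, and put $V(x)=h(x)-x$. Let $L\ge1$ be a constant that bounds the $\ell_1$-norm of every row of the Jacobian $\nabla V$ on the cube. Put $\alpha=\eta^4/32$ and $\beta=9L$.

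\subsection{The amplifier gadget}

The gadget below has an input $s$ and an output $z$. Unless it reveals an approximate fixed point of $h$, it pushes on $z$ with a force $F$ comparable to $s$. The force with which it pushes back on $s$ is small.

\begin{lemma}\label{lem:amp}
Let $\Delta\in(0,1)$, let $N$ be an integer with $K:=N\Delta\ge1$, and let $0\le\eps'\le\min\{\Delta^2/K,\Delta\eta^2/4\}$. Let $s,z\in[0,1]$ and $\chi\in\{\pm1\}$, and put $M_k=\chi(Kz-k\Delta)$ for $k\in[N]$. Suppose that for each $k$, the points $x^k,y^k\in[0,1]^m$ and $\dd^k=y^k-x^k$ satisfy $\|V(x^k)\|>\eta$ and
\begin{align}
\ip{sV(x^k)+2M_k\dd^k}{y'-y^k}&\le\eps'\qquad\text{for all }y'\in[0,1]^m,\label{eq:I}\\
\ip{sV(x^k)+2M_k\dd^k}{\dd^k}&\le\eps'+Ls\|\dd^k\|.\label{eq:II}
\end{align}
Define $F=\Delta\sum_k\|\dd^k\|^2$ and $b=\frac1N\sum_k\ip{V(x^k)}{\dd^k}$. Then
\[
F\le\beta\max\{s,\Delta\},\qquad |b|\le\sqrt{\beta/K},\qquad\text{and}\qquad F\ge\alpha s\ \text{ if }s\ge\Delta.
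\]
\end{lemma}

\begin{proof}
Write $r_k=\|\dd^k\|\le1$. Inequality~\eqref{eq:I} with $y'=x^k$ gives $-2M_kr_k^2\le\eps'+sr_k$. Inequality~\eqref{eq:II} gives $2M_kr_k^2\le\eps'+(L+1)sr_k$. Hence $|M_k|r_k^2\le\eps'+Lsr_k$.

We claim that $|M_k|r_k\le A:=Ls+\Delta$. If $r_k\ge\Delta/K$, divide the last inequality by $r_k$. Otherwise use $|M_k|\le K$. The $M_k$ are spaced $\Delta$ apart, and $M\mapsto\min\{1,A^2/M^2\}$ is unimodal with maximum $1$. So
\[
F\le\Delta+\int_{-\infty}^{\infty}\min\{1,A^2/M^2\}\,dM=\Delta+4A\le\beta\max\{s,\Delta\}.
\]
By Cauchy--Schwarz, $|b|\le\frac1N\sum_kr_k\le\sqrt{F/K}\le\sqrt{\beta/K}$.

Now let $s\ge\Delta$. The interval $[Kz-s,Kz+s]\cap[0,K]$ has length at least $s$. So at least $\lfloor s/\Delta\rfloor\ge s/(2\Delta)$ indices $k$ have $|M_k|\le s$. For such $k$, apply~\eqref{eq:I} with $y'=h(x^k)$. Since $y'-y^k=V(x^k)-\dd^k$ has norm at most $1$, we get
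\[
s\eta^2\le s\|V(x^k)\|^2\le\eps'+(s+2|M_k|)\,r_k\le s\eta^2/4+3sr_k .
\]
Thus $r_k\ge\eta^2/4$ for these $k$, and $F\ge(s/2)(\eta^2/4)^2=\alpha s$.
\end{proof}

\subsection{Combining amplifiers}

\begin{lemma}\label{lem:poly}
There are constants $d$ and $\xi>0$ such that it is $\ppad$-hard to find a $\xi$-stationary point of a $d$-sparse min-max instance.
\end{lemma}

\begin{proof}
Reduce an instance of any $\ppad$ problem both to a map $h$ as in Lemma~\ref{lem:fix} and to a $\pure$ instance as in Theorem~\ref{thm:pure}. It suffices to solve either one. A \emph{wire} is a pair $e=(q',q)$, where $q'$ is an input and $q$ an output of the same gate. Each node has at most two incoming and at most two outgoing wires.

\textbf{Constants.} Put $\mu=\alpha/(4\beta)$ and
\[
s_0=\Delta=\mu^2/2,\qquad s_1=\mu/2,\qquad s_2=1/2,
\]
so that $\alpha s_l=4\beta s_{l-1}$ for $l=1,2$. Choose $N$ with $K=N\Delta\ge16/\Delta^2$. Put $\Gamma=2K+3$ and $\eps'=\min\{\Delta^2/K,\Delta\eta^2/4\}$. Choose $\Lambda$ large and then $\xi\in(0,1]$ small, so that
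\begin{equation}\label{eq:params}
N\xi+(\Gamma+L)\zeta\le\eps',\qquad\text{where }\zeta=\sqrt{(\Gamma+1)/\Lambda}.
\end{equation}
All these numbers are absolute constants.

Each node $q$ gets a sign $\chi_q$ and a level $l_q$. The output of a NOR gate has $\chi_q=-1$ and $l_q=1$. The outputs of a PURIFY gate have $\chi_q=+1$; the first has level $1$ and the second has level $2$. Put $\theta_q=3\beta s_{l_q-1}\le1$.

Since $m$ is a square, there is an explicit $8$-regular multigraph on $[m]$ with second eigenvalue at most $5\sqrt2$~\cite[Theorem~8.2]{HLW06}. Its Laplacian $\mathcal L$ satisfies $\mathcal L\one=0$ and $\ip{\mathcal Lz}{z}\ge\frac12\|z-\bar z\one\|^2$, where $\bar z$ is the mean of $z$.

\textbf{Construction.} For each node $q$, take a vector $z_q\in[0,1]^m$ of positive variables. For each wire $e$ and $k\in[N]$, take a vector $x^{e,k}\in[0,1]^m$ of negative variables and a vector $y^{e,k}\in[0,1]^m$ of positive variables. With $\dd^{e,k}=y^{e,k}-x^{e,k}$, let
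\begin{align*}
f={}&-\sum_q\Big(\chi_q\theta_q\sum_jz_{q,j}+\Lambda\,z_q^\top\mathcal Lz_q\Big)\\
&+\frac1N\sum_{e=(q',q)}\ \sum_{k=1}^N\sum_{j=1}^m\Big(z_{q',j}\,V_j(x^{e,k})\,\dd_j^{e,k}+\chi_q\,(Kz_{q,j}-k\Delta)\,(\dd^{e,k}_j)^2\Big).
\end{align*}
This polynomial is $d$-sparse for an absolute constant $d$. Consider a $\xi$-stationary point. If some $\|V(x^{e,k})\|\le\eta$, we have solved the first instance. Assume that this does not happen.

\textbf{The coordinates of $z_q$ agree.} The gradient of $f$ in $z_q$ is $g_q-2\Lambda\mathcal Lz_q$, where the entries of $g_q$ are at most $1+2K+2=\Gamma$ in absolute value. Average the stationarity conditions of the $z_{q,j}$ with a common target $a\in[0,1]$. This gives
\[
\ip{g_q}{a\one-z_q}+2\Lambda\ip{\mathcal Lz_q}{z_q}\le\xi .
\]
It follows that $\|z_q-\bar z_q\one\|\le\zeta$, and then that
\begin{equation}\label{eq:mean}
\bar g_q\,(a-\bar z_q)\le\xi+\Gamma\zeta\le\eps'\qquad\text{for all }a\in[0,1].
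\end{equation}

\textbf{Each wire is an amplifier.} Fix $e=(q',q)$ and $k$, and drop them from the notation. Put $G_j=z_{q',j}V_j(x)+2\chi_q(Kz_{q,j}-k\Delta)\dd_j$, and let $\odot$ denote the entrywise product. Then
\[
N\,\nabla_yf=G,\qquad -N\,\nabla_xf=G-\nabla V(x)^\top(z_{q'}\odot\dd).
\]
Put $s=\bar z_{q'}$ and $M_k=\chi_q(K\bar z_q-k\Delta)$. Then $\|G-sV(x)-2M_k\dd\|\le(1+2K)\zeta\le\Gamma\zeta$.

Averaging the conditions for $y$ gives $\ip{G}{y'-y}\le N\xi$ for all $y'$. Averaging the conditions for $x$, with target $y$, gives
\[
\ip{G}{\dd}\le N\xi+\ip{z_{q'}\odot\dd}{\nabla V(x)\,\dd}\le N\xi+L\big(s\|\dd\|+\zeta\big).
\]
By~\eqref{eq:params}, inequalities~\eqref{eq:I} and~\eqref{eq:II} hold. So Lemma~\ref{lem:amp} applies to every wire $e$, and we write $F_e$ and $b_e$ for its two quantities. From the definition of $f$,
\[
\bar g_q=\chi_q\Big(\sum_{e\text{ into }q}F_e-\theta_q\Big)+\sum_{e\text{ out of }q}b_e ,
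\]
and the last sum is at most $2\sqrt{\beta/K}\le\beta\Delta/2$ in absolute value.

\textbf{The gates are satisfied.} Give node $q$ the value $0$ if $\bar z_q\le s_0$, the value $1$ if $\bar z_q\ge s_2$, and $\bot$ otherwise. By~\eqref{eq:mean} and $2\eps'/(\beta\Delta)\le\Delta$, the value is $1$ if $\bar g_q\ge\beta\Delta/2$, and it is $0$ if $\bar g_q\le-\beta\Delta/2$. Let $l=l_q$, and consider the inputs $q'$ of the gate that outputs $q$.
\begin{itemize}
\item If all of them have $\bar z_{q'}\le s_{l-1}$, then $\sum F_e\le2\beta s_{l-1}\le\theta_q-\beta\Delta$. So $q$ has value $0$ if $\chi_q=+1$, and value $1$ if $\chi_q=-1$.
\item If one of them has $\bar z_{q'}\ge s_l$, then $\sum F_e\ge4\beta s_{l-1}\ge\theta_q+\beta\Delta$. So $q$ has value $1$ if $\chi_q=+1$, and value $0$ if $\chi_q=-1$.
\end{itemize}
This shows that all NOR gates are satisfied, and that a PURIFY gate copies an input in $\{0,1\}$ to both outputs. For an arbitrary input $q'$ of a PURIFY gate, the first output is $1$ if $\bar z_{q'}\ge s_1$, and the second output is $0$ if $\bar z_{q'}\le s_1$. So we have solved the $\pure$ instance.
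\end{proof}

\subsection{Reduction to multilinear quadratics}

\begin{lemma}\label{lem:quad}
For all $d$ and $\xi>0$ there are $d'$ and $\xi'>0$ with the following property. Any $d$-sparse instance $f$ can be transformed in polynomial time into a $d'$-sparse multilinear quadratic instance $f'$, with additional variables, such that every $\xi'$-stationary point of $f'$ restricts to a $\xi$-stationary point of $f$.
\end{lemma}

\begin{proof}
Apply the polarization identity
\[
w_{i_1}\cdots w_{i_k}=\frac{k^k}{k!}\sum_{S\subseteq[k]}(-1)^{k-|S|}\Big(\frac1k\sum_{r\in S}w_{i_r}\Big)^k
\]
to every monomial of degree $k\ge2$. Then $f$ is an affine function plus a sum of terms $c\,\ell(w)^k$, where $2\le k\le d$ and $\ell$ is a linear form with values in $[0,1]$. Each $|c|$ is $O_d(1)$, and each variable occurs in $O_d(1)$ terms.

Fix an integer $J$. For a term $c\,\ell^k$, put $\psi(x)=|c|\,k\,x^{k-1}$. For $r\in[J]$, put $a_r=\psi(\frac rJ)-\psi(\frac{r-1}J)$, so that $0\le a_r\le|c|k^2/J$. Replace the term by
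\[
\sgn(c)\sum_{r=1}^Ja_r\,t_r\,\big(\ell(w)-r/J\big),
\]
where $t_1,\dots,t_J$ are new variables of sign $\sgn(c)$. The result $f'$ is a multilinear quadratic, and it is $d'$-sparse for some $d'$ depending only on $d$ and $J$.

At a $\xi'$-stationary point, the condition for $t_r$ gives
\[
a_r\,|\ell-r/J|\cdot\big|t_r-\one[\ell\ge r/J]\big|\le\xi'.
\]
All but at most one $r$ have $|\ell-r/J|\ge1/(2J)$. Also $\sum_{r\le J\ell}a_r=\psi(\lfloor J\ell\rfloor/J)$. Hence
\[
\Big|\sum_ra_rt_r-\psi(\ell)\Big|\le2J^2\xi'+2|c|k^2/J .
\]
The derivative in $w_i$ of the original term is $\sgn(c)\,\psi(\ell)\,\partial_i\ell$. That of its replacement is $\sgn(c)\big(\sum_ra_rt_r\big)\partial_i\ell$. So $|\partial_if-\partial_if'|=O_d(J^2\xi'+1/J)$ for every original variable. Choose $J$ large, and then $\xi'\le\xi/2$ small, so that this is at most $\xi/2$.
\end{proof}

Lemmas~\ref{lem:poly} and~\ref{lem:quad} together prove Proposition~\ref{prop:minmax}.

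\end{document}
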